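# The range of the gate disturbance in a three-dimensional electron glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field-effect measurements on thick indium-oxide films suggest that inserted charge disturbs an electron glass well beyond its screening length. We prove that this disturbance has no exponential cutoff in two complementary settings. In the ground state of the lattice Coulomb glass, at any disorder strength and any nonzero gate voltage, a fraction at least $cz^{-7}$ of the sites at depth $z$ changes occupation. The constant is independent of the thickness and area of the film. Out of equilibrium, the root-mean-square shift of the potential energy at depth $z$, averaged over a gate sweep, is at least $e^2/[\kappa(30z+50\Lambda)]$. Here $\kappa$ is the dielectric constant and $\Lambda$ is the total distance over which charge is displaced per inserted electron. This second bound holds for any dynamics and is optimal up to a numerical factor. Neither result uses quantum coherence.

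## I. Introduction

Ovadyahu [1] observed the memory dip of the electron glass in three-dimensional amorphous indium oxide. His data suggest that a gate sweep rejuvenates the whole of a 75 nm film, although the Thomas-Fermi length $\lambda$ is about 1 nm. He later found the same behavior up to 82 nm, but not at 145 nm [2]. In granular aluminum and NbSi the affected layer is about 10 nm thick or less [3,4].

The origin of this range is disputed. Proposals include electronic avalanches [1], large-scale inhomogeneity [4], and the phase-coherent resonances of Khemani, Nandkishore and Sondhi [2,5].

The closest theoretical work is that of Baranovskii, Shklovskii and Efros [6] (see also [7]). They argued, with support from simulations, that localized electrons leave the potential of a probe charge with a $1/r$ tail of random sign. The energy scale $e^2/\kappa r$ of imperfect screening goes back to them. Simulations and marginal-stability arguments also indicate that adding an electron can trigger avalanches as large as the sample [8,9]. These results concern a local charge, whereas a gate is uniform and the effects of its many electrons could cancel. We know of no earlier proof of a lower bound on the effect of a gate at depth.

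This paper gives two such bounds. The first concerns a fully relaxed film, in which all many-electron rearrangements are available for screening. The second concerns an arbitrary process and has explicit constants. Together they extend the conclusion suggested in [1] for one thickness to quantitative statements at arbitrary depth. The quantities bounded are occupations and electrostatic energies. The conductance is not calculated.

## II. Model

### A. Film and gate

Write $\mathbf r=(\mathbf x,z)$, where $z\ge0$ is the depth below the surface facing the gate. The lateral coordinate $\mathbf x=(x_1,x_2)$ has period $L$ in both directions. The gate is a metallic plane at $z=-D$. With $e^2/\kappa=1$, the interaction is

$$
G(\mathbf r,\mathbf r')=\frac1{|\mathbf r-\mathbf r'|}-\frac1{|\mathbf r-\bar{\mathbf r}'|},
$$

where $\bar{\mathbf r}'$ is the mirror image of $\mathbf r'$ in the gate.

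For the relaxed film we use the lattice model of Efros [10], with $d$ layers $z=0,\dots,d-1$ of the unit cubic lattice, $D\ge3$ and $L\ge d$. Its energy is

$$
H_V=\sum_i(\phi_i-V)s_i+\sum_{i<j}G_{ij}s_is_j . \tag{1}
$$

Here $s_i=\pm\frac12$ for a full or empty site, $V$ is the gate voltage in energy units, and $G_{ij}$ is $G$ summed over periodic copies. The electron number is free to change. Since

$$
0\le G\le\min\left\{\frac1{|\mathbf r-\mathbf r'|},\ \frac{2(z+D)(z'+D)}{|\mathbf r-\mathbf r'|^3}\right\},
$$

the periodic sums converge and $G_{ij}$ is bounded uniformly in $L$ and $d$.

The $\phi_i$ are independent, with a common density $p$ that is bounded, continuous, everywhere positive, and has a finite sixth moment. A Gaussian of any width qualifies. The ground state is then almost surely unique.

### B. Measures of the disturbance

For the relaxed film, let $f(z)$ be the probability that a site in layer $z$ has different occupations in the ground states of $H_0$ and $H_V$.

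Out of equilibrium we need no Hamiltonian, and we take the gate to be remote ($D\to\infty$). A *step* of the gate voltage changes the electron density by a signed distribution $\nu$ in $z\ge0$, containing $N=nL^2$ electrons net. Linear polarization of the medium is counted in $\kappa$. The change of potential energy at depth $z$ has Fourier coefficients

$$
W_{\mathbf k}(z)=\frac{2\pi}{kL^2}\int e^{-i\mathbf k\cdot\mathbf x'-k|z-z'|}\,d\nu(\mathbf x',z'),\qquad \mathbf k\ne0 . \tag{2}
$$

Its lateral standard deviation is $\Delta(z)=(\sum_{\mathbf k\ne0}|W_{\mathbf k}(z)|^2)^{1/2}$. This is the part of the shift that cannot be absorbed in the chemical potential. For a uniform Thomas-Fermi sheet it vanishes.

To describe how far the inserted charge spreads, place $N$ point electrons anywhere on the surface and move charge until the net change equals $\nu$. Any charge in the film may be moved, in any fraction, at a cost equal to the amount times the distance. The *spread* of $\nu$ is the least cost per inserted electron, minimized also over the entry points $\mathbf x_i$. It accounts for the depth at which electrons settle, the size of their wave functions, and all hops they induce. If the spread is at most $\Lambda$, every Lipschitz function $F$ satisfies

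$$
\Big|\int F\,d\nu-\sum_{i=1}^NF(\mathbf x_i,0)\Big|\le N\Lambda\,\sup|\nabla F| . \tag{3}
$$

## III. Results and discussion

### A. The fully relaxed film

**Theorem 1.** *For every $V\ne0$ there are constants $c>0$, $z_0$ and $C_0$, depending only on $p$, $D$ and $V$, such that*

$$
f(z)+f(z+1)\ge c\,z^{-7}
$$

*whenever $z_0\le z\le d-2$ and $L\ge C_0d$.*

The difficulty is that the film might screen every signal sent from its surface. The proof uses the fact that an octupole potential is summable over the lattice. Discrete charges can then fail to respond to it at all, so two octupoles can interact without screening at any distance.

Below, $C$ denotes constants depending only on $p$, $D$ and $V$. We may take $V>0$, by reversing the signs of $s$ and $\phi$ if necessary.

We first need a bound on the electrostatic potential. For periodic charges $s_j\in\{0,\pm\frac12\}$, put $\psi_i=\sum_{j\ne i}G_{ij}s_j$. Let $\Psi$ be the potential in the half-space beyond the gate when each charge is spread uniformly over its unit cell. It is bounded and vanishes on the gate. A uniform cube has no dipole or quadrupole moment, so spreading one charge changes its potential by $O(r^{-4})$. Summing gives $|\Psi(\mathbf r_i)-\psi_i|\le C$.

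**Lemma.** *Let $w\ge0$ be continuously differentiable on the half-space and tend to infinity at infinity. Suppose $0\le\nabla^2w\le2$ in cells with $s_j\ne0$, and $\nabla^2w=0$ elsewhere. If $K\ge0$ and $\psi_j\le w(\mathbf r_j)+K$ at every site with $s_j=\frac12$, periodic copies included, then $\Psi\le w+K+C$ everywhere.*

*Proof.* Suppose $M=\sup(\Psi-w)>0$. The supremum is attained on a compact set away from the gate. In negative cells $\nabla^2\Psi=2\pi\ge\nabla^2w$, so $\Psi-w$ is subharmonic outside the positive cells. By the strong maximum principle, $M$ is attained at a point $\mathbf r_*$ of a closed positive cell $j$.

The function $M-\Psi+w$ is nonnegative and vanishes at $\mathbf r_*$. Its Laplacian is bounded by $2\pi+2$ in absolute value on the ball of radius 2 about $\mathbf r_*$. Harnack's inequality with a bounded source therefore bounds it by $C$ on the ball of radius 1, which contains $\mathbf r_j$. Hence $M\le\Psi(\mathbf r_j)-w(\mathbf r_j)+C\le K+C$. ∎

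Applying the lemma to $-s$ gives the corresponding lower bound. We use two choices of $w$, both built from

$$
\omega(\mathbf x,t)=\operatorname{Re}\left[(1+t+ix_1)^{1/2}+(1+t+ix_2)^{1/2}\right],\qquad t\ge0 .
$$

This function is harmonic, is comparable to $(1+t+|\mathbf x|)^{1/2}$, and satisfies $0<\partial_t\omega\le1$. For the target depth $z$, set

$$
w_1(\mathbf x,z')=\omega(\mathbf x,z'+D),\qquad
w_2(\mathbf x,z')=\int_{-1/2}^{1/2}\omega(\mathbf x,|z'-z-t|)\,dt .
$$

Then $w_1$ is harmonic. The Laplacian of $w_2$ equals $2\partial_t\omega(\mathbf x,0)\in(0,2]$ in the cells of layer $z$ and vanishes elsewhere.

*Proof of Theorem 1.*

**Step 1: two clusters.** The surface cluster consists of the four sites $x_1=0,1,2,3$, $x_2=0$ in layer 0, with signs $a=(+,-,-,+)$. The deep cluster consists of the same row in layers $z$ and $z+1$. Its signs $a'$ equal $a$ in layer $z$ and $-a$ in layer $z+1$.

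For a source $\mathbf r'$ on the surface,

$$
G(\mathbf r,\mathbf r')=-\int_0^{2D}\partial_z\frac1{|\mathbf r-\mathbf r'+t\hat{\mathbf z}|}\,dt ,
$$

so its $m$th derivatives in the film are $O(r^{-m-2})$. The pattern $a$ takes a second difference and $a'$ takes a third difference. Both patterns therefore produce potentials that are $O(r^{-4})$.

Let $J=\sum_{i,j}a_iG_{ij}a'_j$. To leading order, $a$ acts as $2\partial_1^2$ and $a'$ acts as $-2\partial_1^2\partial_z$. On the axis, $\partial_1^4G=9[z^{-5}-(z+2D)^{-5}]$. Thus

$$
J=2160\,Dz^{-7}+O(z^{-8})+O(L^{-7})\ge z^{-7} \tag{4}
$$

for sufficiently large $z_0$ and $C_0$. The last error term comes from the periodic copies.

Enclose each cluster in a cube of film sites with a large even side $R$, containing all film sites within distance $R/4$ of the cluster. For $z_0\ge2R$ the cubes are disjoint. Call their union $Q$ and the remaining sites the *exterior*.

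A configuration $\gamma$ on $Q$ is *admissible* if it agrees with a fixed checkerboard outside the two clusters. A checkerboard cube is a union of $2\times2\times2$ blocks, each with potential $O(r^{-4})$. The potential of an admissible $\gamma$ is therefore bounded by $C$, independently of $R$. For arbitrary $\gamma$ it is bounded by $CR^3$.

For $v\in\{0,V\}$, let $E_v(\gamma)$ be the minimum of $H_v-\sum_{k\in Q}\phi_k\gamma_k$ over the exterior, with $\gamma$ held fixed. It depends only on the exterior disorder. Write $\partial_kE_v(\gamma)$ for its value with site $k$ full minus its value with $k$ empty.

**Step 2: a likely event for the exterior.** Choose $A$ so that, with probability at least $3/4$,

$$
|\phi_j|\le A+\min\{w_1(\mathbf r_j),w_2(\mathbf r_j)\} \tag{5}
$$

at all exterior sites and their periodic copies. By the square-root growth of $w_1$ and $w_2$, a union bound gives a failure probability of at most $C\int_{|\phi|>A}(1+\phi^6)p(\phi)\,d\phi$. So $A$ can be chosen independently of $R$, $z$, $d$ and $L$.

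Next consider the four admissible configurations in which the clusters carry $\pm a/2$ and $\pm a'/2$. The potentials they produce at the exterior sites differ by nonrandom amounts $u_j$, with

$$
\sum_j|u_j|\le C\int_{R/4}^\infty r^{-4}\,r^2dr\le C/R .
$$

When one site energy is varied with the others fixed, the exterior ground state changes at just one threshold, where that site switches. Shifting $\phi_j$ by $u_j$ thus changes this ground state with probability at most $|u_j|\sup p$. Apply the shifts one site at a time. With probability at least $1-C/R$, all four configurations have the same exterior ground state at $v=0$.

In that case every term cancels in their alternating sum except the direct interaction of the clusters:

$$
E_0(+,+)-E_0(+,-)-E_0(-,+)+E_0(-,-)=J . \tag{6}
$$

For large $R$, (5) and (6) hold together with probability at least $1/2$. Fix any exterior disorder for which they do.

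**Step 3: the potential of the exterior.** Let $\psi^{\rm ext}$ and $\Psi^{\rm ext}$ be the potentials of an exterior ground state for given $\gamma$ and $v$. Let $\psi^\gamma$ be the potential of $\gamma$. Stability against changing one site gives

$$
\pm\psi^{\rm ext}_j\le|\phi_j|+V+|\psi_j^\gamma|\qquad\text{at exterior sites with }s_j=\pm\tfrac12 . \tag{7}
$$

For arbitrary $\gamma$, add fictitious charges $-\frac12$ on all of $Q$ to the exterior charges. This changes their potential by at most $CR^3$. By (5) and (7), the lemma applies with $K=CR^3$ and with either $w_1$ or $w_2$. Using $w_1$ on the surface cube and $w_2$ on the deep cube gives $\psi^{\rm ext}\le CR^3$ on $Q$. Fictitious charges $+\frac12$ give the matching lower bound.

By the variational principle, $\partial_kE_v(\gamma)$ lies between the two values of $-v+\psi_k^\gamma+\psi_k^{\rm ext}$ obtained from the exterior ground states with $k$ full and with $k$ empty. Hence

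$$
|\partial_kE_v(\gamma)|\le B:=CR^3\qquad\text{for all }k\in Q,\ \gamma\text{ and }v . \tag{8}
$$

For admissible $\gamma$, apply the lemma with zero charge on $Q$, $w=w_1$ and $K=C$. This gives $|\Psi^{\rm ext}|\le w_1+C$. By odd reflection in the gate, $\Psi^{\rm ext}$ extends harmonically to the ball of radius $R/4$ about $(\mathbf 0,-D)$. It vanishes at the center and is bounded by $C\sqrt R$ on the ball. The gradient estimate for harmonic functions gives $|\Psi^{\rm ext}|\le CR^{-1/2}$ on the surface cluster, where $\psi^{\rm ext}-\Psi^{\rm ext}=O(1/R)$.

We now fix $R$ so large that also

$$
|\partial_iE_v(\gamma)+v-\psi_i^\gamma|\le V/8 \tag{9}
$$

for all admissible $\gamma$ and all sites $i$ of the surface cluster.

**Step 4: an unscreened pair of sites.** Reverse the four surface sites and the eight deep sites one at a time. This writes the left side of (6) as a sum of 32 terms $\pm\partial_i\partial_jE_0(\gamma)$, with admissible $\gamma$. So there are a surface-cluster site $i$, a deep-cluster site $j$ and an admissible $\gamma^*$ with $|\partial_i\partial_jE_0(\gamma^*)|\ge J/32$.

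Let $\tau_v^\pm$ denote $\partial_jE_v$ when $s_i=\pm\frac12$ and the other sites of $Q$ agree with $\gamma^*$. Then $|\tau_0^+-\tau_0^-|\ge J/32$, so at least one of the following holds:

$$
\text{(i)}\ \ |\tau_V^+-\tau_0^-|\ge J/64,\qquad\qquad\text{(ii)}\ \ |\tau_V^+-\tau_0^+|\ge J/64 .
$$

All choices so far depend only on the exterior disorder.

**Step 5: the disorder in $Q$.** In the ground state of the whole film, a site $k\in Q$ is full if $\phi_k+\partial_kE_v<0$ and empty if this quantity is positive. We impose three conditions.

First, for $k\in Q\setminus\{i,j\}$, require $\phi_k<-B$ where $\gamma^*$ is full and $\phi_k>B$ where it is empty. By (8), these sites agree with $\gamma^*$ at both voltages.

Second, put $\theta=\sum_{k\in Q\setminus\{i,j\}}G_{ik}\gamma_k^*$, so that $|\theta|\le C$. Since $G_{ij}\le C/z$, we may increase $z_0$ until $G_{ij}\le V/4$. Then (9) gives $|\partial_iE_v+v-\theta|\le V/4$ for either state of $j$.

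- In case (i), require $V/4<\phi_i+\theta<3V/4$. Site $i$ is then empty at $v=0$ and full at $v=V$.
- In case (ii), require $-3V/4<\phi_i+\theta<-V/4$. Site $i$ is then full at both voltages.

Third, require $-\phi_j$ to lie between the two thresholds that appear in the chosen case. This is an interval of length at least $J/64$ inside $[-B,B]$. Site $j$ then has different occupations at the two voltages.

The three conditions involve independent variables. Because $p$ is continuous and positive, the first two have probabilities bounded below independently of $z$, $d$ and $L$. The third has probability at least $(J/64)\min_{[-B,B]}p$. Averaging over the exterior and using (4), some site of the deep cluster changes with probability at least a constant times $z^{-7}$. That probability is at most $4f(z)+4f(z+1)$. ∎

Theorem 1 excludes decay as $e^{-z/\lambda}$ for every $\lambda$. The number of sites rearranged at any large depth, including the back surface, is proportional to the area of the film. The constant $c$ is very small, however, because only one special environment was counted, and we do not claim that the exponent 7 is optimal.

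### B. The film out of equilibrium

A glass does not reach its new ground state during a sweep. The next result describes what is left unscreened when the redistribution of charge is limited. We choose $L$ so that the steps below contain whole numbers of electrons.

**Theorem 2.** *Let $z>0$ and $\Lambda\ge0$. Put $\ell=z+\frac53\Lambda$, $n_*=1/(60\pi\ell^2)$ and $n_0=1/(16\pi z^2)$.*

*(a) Every step of size $n_*$ with spread at most $\Lambda$ has $\Delta(z)\ge1/(15\ell)$.*

*(b) Every step of size $n$ with zero spread has $\Delta(z)^2\ge\frac\pi2n(1-8\pi z^2n)$. In particular, $\Delta(z)\ge1/(8z)$ at $n=n_0$.*

*(c) Suppose all steps of size $n_*$ within a sweep have spread at most $\Lambda$. Let $\Delta(z;n)$ refer to the total change since the sweep began. Its average over any interval of $n$ of length $2n_*$ satisfies*

$$
\overline{\Delta}(z)\ge\frac{e^2}{\kappa\,(30z+50\Lambda)} . \tag{10}
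$$

*For a sweep with zero spread, $\overline\Delta(z)\ge e^2/(16\kappa z)$ over any interval of length $2n_0$.*

*(d) There is a sweep in which every step has spread at most $\Lambda$ and $\Delta(z;n)\le C/(z+\Lambda)$ for all $n$ and $z$, with an absolute constant $C$.*

A regular lattice of inserted electrons has an exponentially small $\Delta$ at large depth. The theorem holds because a growing set of charges cannot stay regular at every stage. This idea comes from the theory of irregularities of distribution [11]. Part (b) uses the Fourier positivity method for energy bounds [12], and (d) uses a sequence of van der Corput type.

*Proof of (a).* Let $P_t(\mathbf x)=t/[2\pi(|\mathbf x|^2+t^2)^{3/2}]$ be the Poisson kernel. Its Fourier transform is $e^{-kt}$, and its mass within radius $r$ is $1-t/\sqrt{r^2+t^2}$.

The discs of radius $2\sqrt3\,\ell$ about the entry points $\mathbf x_i$ cover a fraction at most $12\pi\ell^2n_*=1/5$ of the surface. Enlarge their union to a periodic set $\Omega$ of area fraction exactly $1/5$. With $b=z+\frac{10}3\Lambda$, define

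$$
F(\mathbf x',z')=\big(P_{b+|z-z'|}*1_\Omega\big)(\mathbf x').
$$

Since $b+z=2\ell$, the mass formula gives $F(\mathbf x_i,0)\ge1/2$.

Each first derivative of $P_t$ has integral zero, and $0\le1_\Omega\le1$. The corresponding derivative of $P_t*1_\Omega$ is therefore bounded by the integral of its positive part. This integral is $1/(\pi t)$ for a lateral derivative in any direction, and $2/(3\sqrt3\,t)$ for the derivative in $t$. As $\pi^{-2}+4/27<1/4$, we obtain $|\nabla F|\le1/(2b)$. Equation (3) then gives

$$
\frac1{L^2}\int F\,d\nu-\frac{n_*}5\ \ge\ n_*\Big(\frac3{10}-\frac\Lambda{2b}\Big)=\frac{3n_*\ell}{10b}. \tag{11}
$$

Let $\Omega_{\mathbf k}$ be the Fourier coefficients of $1_\Omega$. By (2), the left side of (11) equals

$$
\sum_{\mathbf k\ne0}\Omega_{\mathbf k}\,\frac{ke^{-kb}}{2\pi}\,W_{-\mathbf k}(z).
$$

We have $\sum_{\mathbf k\ne0}|\Omega_{\mathbf k}|^2=4/25$ and $ke^{-kb}\le3/(8b)$. By the Cauchy-Schwarz inequality, the sum is at most $3\Delta(z)/(40\pi b)$. Hence $\Delta(z)\ge4\pi n_*\ell=1/(15\ell)$. ∎

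*Proof of (b).* Put $\nu_{\mathbf k}=L^{-2}\sum_ie^{-i\mathbf k\cdot\mathbf x_i}$. The inequality $\ln y\le y^2-y$ gives $e^{-kz}/k\ge ze^{-k^2z^2}$. Therefore

$$
\Delta(z)^2\ge4\pi^2z^2\Big(\sum_{\mathbf k}e^{-2k^2z^2}|\nu_{\mathbf k}|^2-n^2\Big),
$$

where the sum includes $\mathbf k=0$. By Poisson summation, this sum equals

$$
\frac1{8\pi z^2L^2}\sum_{i,j}\sum_{\mathbf m\in\mathbb Z^2}\exp\Big(-\frac{|\mathbf x_i-\mathbf x_j+L\mathbf m|^2}{8z^2}\Big).
$$

All terms are positive, and those with $i=j$ and $\mathbf m=0$ contribute $n/(8\pi z^2)$. ∎

*Proof of (c).* The potential is linear in $\nu$, and a standard deviation obeys the triangle inequality. Part (a) thus gives $\Delta(z;n)+\Delta(z;n+n_*)\ge1/(15\ell)$ for every $n$. Averaging over the first half of the interval yields (10). The zero-spread case follows from (b) in the same way. ∎

*Proof of (d).* Write $q=\sum_jq_j4^j$ in base four, and let $\mathbf c_0,\dots,\mathbf c_3$ be the corners of the unit square, with $\mathbf c_0=0$. Insert electron number $q=0,1,2,\dots$ on the surface at

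$$
\mathbf x_q=L\sum_{j\ge0}2^{-j-1}\mathbf c_{q_j}.
$$

Any $4^j$ consecutive points starting at a multiple of $4^j$ form a translated square lattice of spacing $L/2^j$. The first $N$ points are therefore a union of such lattices, with at most three for each $j$.

Spread each electron laterally into a Gaussian with form factor $e^{-k^2\sigma^2}$, where $\sigma=\Lambda/\sqrt\pi$. Its mean radius is $\Lambda$, so every step has spread at most $\Lambda$. Put $h=z+\sigma$ and use $e^{-k^2\sigma^2}\le e^{1/4}e^{-k\sigma}$. A lattice of spacing $u$ then has variance at most

$$
\frac2{u^2}\sum_{\mathbf m\in\mathbb Z^2\setminus0}\frac{e^{-4\pi|\mathbf m|h/u}}{|\mathbf m|^2}\le\frac C{h^2}\min\Big\{\frac hu,\frac uh\Big\}.
$$

The two bounds follow from $e^{-y}\le1/y$ and $e^{-y}\le6/y^3$. Taking square roots and summing over the dyadic spacings gives $\Delta(z;n)\le C/h$. ∎

Equation (10) has a direct consequence for the picture questioned in [1], in which the gate acts only on a thin surface layer. Suppose each inserted electron causes a bounded total displacement of charge, all within that layer. Then $\Lambda$ is independent of the film thickness, and the disturbance of the interior falls off no faster than $1/z$. A smaller disturbance requires charge to be displaced over a total distance that grows with $z$. A metal achieves this by spreading each added electron over the whole surface, and the bound then gives no information.

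To compare with [1], take $d=75$ nm and $\kappa\approx10$ [2]. The spacer is 500 nm of SiO$_2$, which we treat as a remote gate. The step $n_0$ for $z=d$ is $3.5\times10^8$ cm$^{-2}$, or about 8 mV on the gate. The experimental sweeps of about 10 V contain more than a thousand such steps. For zero spread, part (c) gives $\overline\Delta(d)\ge0.12$ meV. For $\Lambda=3$ nm, of the order of the localization length, (10) gives 0.06 meV.

The lower dielectric constants of the spacer ($\kappa_1=3.9$) and the helium ($\kappa_2\approx1$) strengthen the zero-spread bound. Summing the multiple images gives the kernel from the front surface to the back surface,

$$
\frac{2\pi e^2}{\kappa_{\rm eff}\,k}\,\frac{\exp(-kd)}{1-r_1r_2\exp(-2kd)},\qquad
\kappa_{\rm eff}=\frac{(\kappa+\kappa_1)(\kappa+\kappa_2)}{4\kappa}\approx3.8,
$$

where $r_m=(\kappa-\kappa_m)/(\kappa+\kappa_m)>0$. The proof of (b) needs only a lower bound on the kernel, so $\kappa_{\rm eff}$ may replace $\kappa$. The result is $\overline\Delta(d)\ge0.31$ meV, while $k_BT=0.35$ meV at 4.1 K. Thus electrons that stay where they are inserted, without further rearrangement, shift the site energies at the back of this film by roughly $k_BT$ or more, however evenly they are placed.

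This comparison has limits. The spread in the actual samples has not been measured, and thermally activated screening will increase it. A lower bound also cannot explain why rejuvenation is incomplete at 145 nm or under non-ohmic bias [2], or why the range is shorter in other materials [3,4]. Our results leave room for the coherent mechanism proposed in [2], but they show that a disturbance far beyond $\lambda$ does not by itself require it.

To conclude, discrete localized charges do not confine the effect of a gate to a screening layer. After complete relaxation at zero temperature, the fraction of rearranged sites falls off no faster than a power of the depth. During a sweep with bounded spread, the least possible disturbance of the potential is of order $e^2/\kappa(z+\Lambda)$. Imaging the potential on the free surface of a film during a small gate step would test this directly and would constrain $\Lambda$.
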